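\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\pBd}{\partial\mathbb{B}_d}
\newcommand{\pV}{\partial V}
\newcommand{\oV}{\overline{V}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Essential norms and hyperrigidity]{Essential norms and hyperrigidity by compression in the Calkin algebra}
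\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be the tuple of coordinate multipliers on the quotient of the Drury--Arveson space by a polynomial ideal, and let $V$ be the zero set of the ideal in the ball. Under a mild assumption on $V$, Kennedy and Shalit proved that the essential norm of a matrix polynomial in $S$ is its supremum over $\pV$, and that the algebra generated by $S$ modulo the compacts has C*-envelope $C(\pV)$.

We give a short proof of this theorem. The lower bound for the essential norm comes from kernel functions. The upper bound comes from the description of the closed ideals of $C(\pBd)$, applied in the Calkin algebra of the whole Drury--Arveson space. Neither Athavale's theorem nor the Taylor spectrum is needed.

The argument also shortens the proof of their theorem relating essential normality to hyperrigidity. That equivalence is known to have exceptions, and we show that the only ones are copies of the Hardy space of the disc.
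\end{abstract}

\subjclass[2020]{47A13, 47L30, 46E22}
\keywords{Drury--Arveson space, essential norm, Calkin algebra, C*-envelope, hyperrigidity}

\maketitle

\section{Introduction, notation and preliminaries}

Our aim is to give an elementary proof of the main theorem of Kennedy and Shalit on quotients of the Drury--Arveson space \cite[Theorem 3.3]{KS15}, and to derive from the same argument their characterization of essential normality by hyperrigidity \cite[Theorem 4.12]{KS15}.

The original proof has three parts. The characters of the non-selfadjoint algebra are found using Popescu's dilation theory \cite{Pop06}. Those on the sphere are extended to characters of the C*-algebra by a detailed analysis of a Stinespring dilation. Finally, a normal extension is supplied by Athavale's theorem on spherical isometries \cite{Ath90}, and its spectrum is located by Putinar's inclusion theorem for the Taylor spectrum \cite{Put84}. Clou\^atre and Timko \cite[Section 4]{CT21} later computed essential norms for a class of complete Nevanlinna--Pick quotients, again starting from the character spaces of the two algebras.

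The theorem also follows from Arveson's essential normality conjecture. Proofs of the conjecture have recently been announced in \cite{BD26,DFT26a} for homogeneous ideals and in \cite{DFT26b} in general. These lie far deeper than the theorem considered here. Our proofs use no result from any of the papers mentioned so far.

\subsection{Preliminaries}

Fix $d\geq 2$. The Drury--Arveson space $H^2_d$ is the Hilbert space of functions on the unit ball $\Bd\subseteq\bC^d$ with kernel $k_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1}$. The monomials are an orthogonal basis, and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Write $M=(M_1,\ldots,M_d)$ for the operators of multiplication by the coordinates. Then $M_i^*k_\lambda=\overline{\lambda_i}k_\lambda$, and $nM_i^*=\partial/\partial z_i$ on homogeneous polynomials of degree $n$. Euler's identity and the product rule therefore give Arveson's relations \cite{Arv98}:
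\begin{equation}\label{eq:relations}
\sum_i M_iM_i^*=1-P_{\bC},\qquad
[M_j^*,M_i]=\frac{\delta_{ij}-M_iM_j^*}{n+1}\quad\text{in degree } n,
\end{equation}
where $P_\bC$ is the projection onto the constants. In particular, the commutators $[M_j^*,M_i]$ are compact.

Let $I\triangleleft\bC[z]=\bC[z_1,\ldots,z_d]$ be an ideal with zero set $\cZ(I)\subseteq\bC^d$, and put $V=\cZ(I)\cap\Bd$ and $\pV=\oV\cap\pBd$. We work throughout under the hypotheses of \cite{KS15}, namely
\begin{equation}\label{eq:standing}
\oV=\cZ(I)\cap\overline{\Bd}\qquad\text{and}\qquad\pV\neq\emptyset .
\end{equation}
Homogeneous ideals of infinite codimension are the basic examples.

Let $P$ be the projection onto $\cF_I=H^2_d\ominus I$, and let $S_i=PM_iP$. We identify operators on $\cF_I$ with their extensions by zero to $H^2_d$. A kernel $k_\lambda$ belongs to $\cF_I$ exactly when $\lambda\in V$. Since $I$ is an ideal, $PM_i=PM_iP$, and
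\begin{equation}\label{eq:coinv}
p(S)=Pp(M)\quad(p\in\bC[z]),\qquad Pq(M)=0\quad(q\in I).
\end{equation}

Denote by $\cA_I$ and $\cT_I$ the unital norm closed algebra and the unital C*-algebra generated by $S$ on $\cF_I$, and by $\cK$ the compact operators on $\cF_I$. By \eqref{eq:relations} and \eqref{eq:coinv}, for any polynomials $p,q$ the operator $p(S)(1-\sum S_iS_i^*)q(S)^*$ is $f\mapsto\langle f,Pq\rangle Pp$. Hence
\begin{equation}\label{eq:compacts}
\cK\subseteq\cE:=\overline{\spn}\{p(S)q(S)^*:p,q\in\bC[z]\}\subseteq\cT_I .
\end{equation}

Let $\pi$ be the quotient map of $B(H^2_d)$ onto the Calkin algebra $\cQ$, and set
\[
N_i=\pi(M_i),\qquad e=\pi(P),\qquad Z_i=\pi(S_i).
\]
Then $\cO_I:=\pi(\cT_I)\cong\cT_I/\cK$ is a C*-algebra with unit $e$. Let $\cB_I$ be the closure of $\pi(\cA_I)$. The essential norm of $A=[a_{ij}]\in M_n(\cA_I)$ is $\|A\|_e=\|[\pi(a_{ij})]\|$.

Representations are unital $*$-representations, and UCP stands for unital completely positive. A UCP map $\phi$ into $B(H)$ is completely contractive, and by Stinespring's theorem it has the form $W^*\tau(\cdot)W$ with $\tau$ a representation and $W$ an isometry \cite{Pau02}. Multiplying out gives
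\begin{equation}\label{eq:schwarz}
\phi(aa^*)-\phi(a)\phi(a)^*=D_a^*D_a,\qquad D_a:=\tau(a)^*W-W\phi(a)^* .
\end{equation}

\subsection{Overview of the paper}

In Section \ref{sec:maps} we construct a $*$-homomorphism $\gamma$ and a UCP map $\psi$,
\[
\cO_I\xrightarrow{\ \gamma\ }C(\pV)\xrightarrow{\ \psi\ }\cO_I,
\qquad p(Z)\longmapsto p\longmapsto p(Z).
\]
The main simplification lies in the construction of $\psi$. No dilation theorem is needed to find a normal tuple that compresses to $Z$, since $N$ already does. Its spectrum is too large in general, but the functions $f$ with $ef(N)=0$ form an ideal of $C(\pBd)$, whether or not $e$ commutes with $N$. This ideal contains $I$, so the compression $ef(N)e$ depends only on the values of $f$ on $\pV$.

The ingredients are familiar. The functional calculus of $N$ is Arveson's \cite[Theorem 5.7]{Arv98}, and asking whether $e$ commutes with it is a standard formulation of his conjecture; see \cite[Theorem 4.3]{Arv05} and \cite[Section 2.3]{DFT26b}. Testing on normalized kernels, which produces $\gamma$, is a standard device in the theory of Toeplitz operators.

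In Section \ref{sec:main} we read off the main theorem from the two maps. Section \ref{sec:hr} treats hyperrigidity. It forces $\psi\gamma$ to be the identity, so that $\cO_I$ is commutative. This replaces the passage through quotients of hyperrigid sets and C*-envelopes in \cite{KS15}. Section \ref{sec:other} carries the main theorem over to the Besov--Sobolev spaces.

Our statements differ from those in \cite{KS15} at two points where the latter need correcting. First, norms on $\oV$ and on $\pV$ can be interchanged only when $V$ has no isolated points (Remark \ref{rem:isolated}). Second, as the corrigendum \cite{KS16} points out, essential normality does not always imply hyperrigidity. The corrigendum proves the equivalence under extra hypotheses and leaves the general case open. Theorem \ref{thm:hr} decides it for every ideal satisfying \eqref{eq:standing}.

\section{Two maps between $\cO_I$ and $C(\pV)$}\label{sec:maps}

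The first map will bound essential norms from below, and the second from above.

\begin{proposition}\label{prop:gamma}
There is a unital $*$-homomorphism $\gamma:\cO_I\to C(\pV)$ with $\gamma(Z_i)=z_i$ for all $i$.
\end{proposition}

\begin{proof}
Given $\zeta\in\pV$, choose $\lambda_n\in V$ tending to $\zeta$, and let $u_n=k_{\lambda_n}/\|k_{\lambda_n}\|\in\cF_I$. These unit vectors tend weakly to $0$, because $\langle p,u_n\rangle=(1-|\lambda_n|^2)^{1/2}p(\lambda_n)$ for $p\in\bC[z]$. Clearly $\|(M_i-\zeta_i)^*u_n\|\to0$. As $[M_i^*,M_i]$ is compact, we also have
\[
\|(M_i-\zeta_i)u_n\|^2=\|(M_i-\zeta_i)^*u_n\|^2+\langle[M_i^*,M_i]u_n,u_n\rangle\to0 .
\]
The operators $T$ on $\cF_I$ such that $\|Tu_n-cu_n\|\to0$ for some scalar $c$ form a closed algebra, on which $T\mapsto c$ is a character. By the above, this algebra contains $S_i$, $S_i^*$ and every compact operator, with $c=\zeta_i$, $\overline{\zeta_i}$ and $0$ respectively. Thus $\cO_I$ has a character $\chi_\zeta$ with $\chi_\zeta(Z_i)=\zeta_i$.

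Put $\gamma(x)(\zeta)=\chi_\zeta(x)$. This is continuous in $\zeta$ when $x$ lies in the unital $*$-algebra generated by $Z$, and so for all $x$ by uniform approximation.
\end{proof}

\begin{proposition}\label{prop:psi}
There is a UCP map $\psi:C(\pV)\to\cO_I$ with $\psi(p\overline q)=p(Z)q(Z)^*$ for all $p,q\in\bC[z]$.
\end{proposition}

\begin{proof}
By \eqref{eq:relations}, the $N_i$ generate a commutative C*-algebra and $\sum N_iN_i^*=1$. So we have a functional calculus $f\mapsto f(N)$ on $C(\pBd)$. The closed subspace
\[
J=\{f\in C(\pBd):ef(N)=0\}
\]
is an ideal, since $e\,(fg)(N)=ef(N)g(N)$. It therefore consists of all the functions vanishing on some closed set. By \eqref{eq:coinv} it contains the members of $I$, so that closed set lies in $\cZ(I)\cap\pBd=\pV$.

Consequently the UCP map $f\mapsto ef(N)e$ from $C(\pBd)$ to $e\cQ e$ kills every function vanishing on $\pV$, and induces a UCP map $\psi$ on the quotient $C(\pV)$. By \eqref{eq:coinv},
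\[
\psi(p\overline q)=ep(N)\,q(N)^*e=p(Z)q(Z)^* .
\]
The functions $p\overline q$ span a dense subspace, so $\psi$ takes values in $\cO_I$.
\end{proof}

\section{Essential norms and the C*-envelope of $\cB_I$}\label{sec:main}

For $a\in\cA_I$ put $\hat a=\gamma(\pi(a))$. This is the continuous extension of $p(S)\mapsto p|_{\pV}$, and so it is the Gelfand transform used in \cite{KS15}. We apply it to matrices entrywise. Let $A(V)$ and $A(\pV)$ be the closures of the polynomials in $C(\oV)$ and $C(\pV)$.

Recall that if a unital operator algebra or operator system $X$ generates a C*-algebra $C$, then its C*-envelope is the quotient of $C$ by the largest ideal whose quotient map is completely isometric on $X$. The envelope depends only on the unital completely isometric isomorphism class of $X$ \cite{Ham79}, \cite[Chapter 15]{Pau02}.

\begin{theorem}[Kennedy--Shalit]\label{thm:main}
Let $I$ satisfy \eqref{eq:standing}.
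\begin{enumerate}
\item In every representation of $\cO_I$, the tuple $Z^*$ is subnormal.
\item If $A\in M_n(\cA_I)$, then
\[
\|A\|_e=\sup_{z\in\pV}\|\hat A(z)\| .
\]
Thus $Z_i\mapsto z_i$ defines a completely isometric isomorphism of $\cB_I$ onto $A(\pV)$, and also onto $A(V)$ when $V$ has no isolated points.
\item The operator system generated by $Z_1,\ldots,Z_d$ has C*-envelope $C(\pV)$.
\item The algebra $\cB_I$ has C*-envelope $C(\pV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\rho$ be a representation of $\cO_I$, and apply \eqref{eq:schwarz} to $\phi=\rho\psi$ and $a=z_i$. The left side vanishes by Proposition \ref{prop:psi}, so $\tau(\overline{z_i})W=W\rho(Z_i)^*$. Hence the commuting normal operators $\tau(\overline{z_i})$ extend the $\rho(Z_i)^*$.

(2) The complete contractions $\gamma$ and $\psi$ interchange $p(Z)$ and $p|_{\pV}$. They therefore restrict to mutually inverse complete isometries between $\cB_I$ and $A(\pV)$, which proves the formula.

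The assertion about $A(V)$ is the maximum principle for $V$, which can also be seen as follows. Let $p\in\bC[z]$ and $r>\sup_{\pV}|p|=\|p(S)\|_e$. By Fredholm theory, $p(S)^*$ has only finitely many eigenvalues of modulus greater than $r$, counting multiplicity. The kernels $k_\lambda$, $\lambda\in V$, are linearly independent eigenvectors with eigenvalues $\overline{p(\lambda)}$. So the relatively open set $\{\lambda\in V:|p(\lambda)|>r\}$ is finite, and it is empty if $V$ has no isolated points. In that case $\sup_{\oV}|p|=\sup_{\pV}|p|$. For a matrix polynomial $p$, apply this to $\langle p(z)x,y\rangle$ with $x,y$ unit vectors.

(3) and (4). Let $X$ be either of the two spaces. Since $\psi\gamma$ fixes $X$ pointwise, $\gamma$ is completely isometric on $X$. The image $\gamma(X)$ contains $1,z_1,\ldots,z_d$, so it generates $C(\pV)$. The quotient map by a nonzero ideal of $C(\pV)$ is restriction to a closed set that misses some $\zeta\in\pV$. This lowers the norm of $1+\langle z,\zeta\rangle\in\gamma(X)$, whose modulus attains its maximum only at $\zeta$. Hence the C*-envelope is $C(\pV)$.
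\end{proof}

\begin{remark}\label{rem:isolated}
The proviso in (2) is automatic for homogeneous ideals, for which $V$ is a union of discs. It does not appear in \cite{KS15}, but it is necessary. An isolated point of $V$ is an irreducible component of $\cZ(I)$, so some polynomial equals $1$ there and vanishes on $\pV$. For instance, $I=(z_1z_2,\,2z_2^2-z_2)\triangleleft\bC[z_1,z_2]$ satisfies \eqref{eq:standing}, and its zero set consists of the $z_1$-axis and the point $(0,1/2)$. Here $\cB_I$ is the disc algebra, while $A(V)$ contains the nontrivial idempotent $2z_2$.
\end{remark}

\section{Hyperrigidity and essential normality}\label{sec:hr}

\subsection{Singular representations}

We use the following form of Arveson's definition \cite[Theorem 2.1]{Arv11}.

\begin{definition}
A representation $\rho:\cT_I\to B(H)$ has the \emph{unique extension property} if no other UCP map $\cT_I\to B(H)$ agrees with $\rho$ on $S_1,\ldots,S_d$. The tuple $S$ is \emph{hyperrigid} if all representations of $\cT_I$ have this property.
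\end{definition}

Call $\rho$ \emph{singular} if $\rho(\cK)=0$, and recall that $S$ is \emph{essentially normal} if $\cO_I$ is commutative. The second half of the next proof condenses the argument of \cite[Lemmas 4.4 and 4.5]{KS15}.

\begin{proposition}\label{prop:singular}
All singular representations of $\cT_I$ have the unique extension property if and only if $S$ is essentially normal.
\end{proposition}

\begin{proof}
Represent $\cO_I$ faithfully. The UCP map $\psi\gamma\pi$ agrees on $S$ with the singular representation $\pi|_{\cT_I}$. If the latter has the unique extension property, then $\psi\gamma$ is the identity, so $\gamma$ embeds $\cO_I$ in the commutative algebra $C(\pV)$.

Conversely, suppose that $S$ is essentially normal. Every word in $S$ and $S^*$ is then a compact perturbation of some $S^\alpha(S^\beta)^*$, so $\cE=\cT_I$ by \eqref{eq:compacts}. Let $\rho$ be singular, and let $\phi=W^*\tau(\cdot)W$ be a UCP map agreeing with $\rho$ on $S$. Since $1-\sum S_iS_i^*$ is positive and compact, \eqref{eq:schwarz} gives
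\[
\sum_i D_{S_i}^*D_{S_i}=\phi\Big(\sum_i S_iS_i^*\Big)-1\leq0 .
\]
Thus $\tau(S_i)^*W=W\rho(S_i)^*$, and the same holds with any $p(S)$ in place of $S_i$. It follows that $\phi(p(S)q(S)^*)=\rho(p(S)q(S)^*)$, so $\phi=\rho$ on $\cE=\cT_I$.
\end{proof}

\subsection{The identity representation}

Say that $I$ is \emph{flat} if $V$ is the intersection of $\Bd$ with an affine complex line and $\cF_I=\overline{\spn}\{k_\lambda:\lambda\in V\}$. A homogeneous ideal is flat exactly when it is generated by $d-1$ independent linear forms.

The idea of comparing the norm and the essential norm of the column with entries $S_i$, by testing on the constant function, comes from \cite{KS16}; see also \cite[Section 5]{CT21}. The next lemma determines when this test fails. Related characterizations of the Hardy space are due to Hartz \cite{Har15} and Kojin \cite{Koj25}.

\begin{lemma}\label{lem:flat}
If $\sum S_i^*S_i\leq1$, then $I$ is flat.
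\end{lemma}

\begin{proof}
The set $V$ is infinite because $\pV\neq\emptyset$, and an algebraic set has only finitely many isolated points. So $V$ has a non-isolated point $a$. Apart from this, we use only that $S$ is the compression of $M$ to a closed $M^*$-invariant subspace $\cF=\cF_I$ with $V=\{\lambda:k_\lambda\in\cF\}$.

Suppose first that $a=0$, so that $1=k_0\in\cF$. Take nonzero $\lambda_n\in V$ tending to $0$. After passing to a subsequence and making a unitary change of variables, $\lambda_n/|\lambda_n|\to(1,0,\ldots,0)$. Then $(k_{\lambda_n}-1)/|\lambda_n|\to z_1$ in norm, so $z_1\in\cF$ and
\[
1\geq\sum_i\|S_i1\|^2=1+\sum_{i\geq2}\|Pz_i\|^2 .
\]
Hence $z_2,\ldots,z_d$ and their polynomial multiples are orthogonal to $\cF$. So $\cF$ lies in the Hardy space of functions of $z_1$, and $V$ lies in the disc $\mathbb{D}\times\{0\}$. By the identity theorem the $k_{\lambda_n}$ have dense span in that Hardy space. Thus $\cF$ is the whole Hardy space and $V$ is the whole disc, as required.

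In general, let $\theta$ be the involutive automorphism of $\Bd$ exchanging $a$ and $0$, and let $u=k_a/\|k_a\|$. By \cite[Theorem 2.2.2 and Proposition 2.4.2]{Rud80}, $\theta$ maps affine slices of the ball to affine slices, and
\begin{equation}\label{eq:mobius}
1-\langle\theta(z),\theta(w)\rangle=\overline{u(w)}\,(1-\langle z,w\rangle)\,u(z).
\end{equation}
The functions $u$ and $\theta_i$ are polynomials divided by $1-\langle z,a\rangle$. Since $\|\sum\overline{a_i}M_i\|\leq|a|<1$, they can be evaluated at $M$ and at $S$ by a Neumann series.

By \eqref{eq:mobius}, $Uf=u\cdot(f\circ\theta)$ defines a unitary on $H^2_d$ that takes $k_\lambda$ to a multiple of $k_{\theta(\lambda)}$, and $U^*M_iU=\theta_i(M)$. So $U\cF$ is $M^*$-invariant, it contains $k_\lambda$ exactly when $\lambda\in\theta(V)$, and the compression of $M$ to it is unitarily equivalent to $\theta(S)$. Clear denominators in \eqref{eq:mobius} and substitute $S$ for $z$ and $S^*$ for $\overline w$, keeping adjoints on the left. Restoring the denominators gives
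\[
1-\sum_i\theta_i(S)^*\theta_i(S)=u(S)^*\Big(1-\sum_iS_i^*S_i\Big)u(S)\geq0 .
\]
The first case now shows that $\theta(V)$ is the slice of $\Bd$ by a line, and that its kernels span $U\cF$. Applying $\theta$ and $U^*$ gives the same for $V$ and $\cF$.
\end{proof}

We need Arveson's boundary theorem \cite[Theorem 2.1.1]{Arv72}, in the following form. Let $\cS\subseteq B(H)$ be an operator system such that $C^*(\cS)$ contains the compact operators. If the quotient map by the compacts is not completely isometric on $\cS$, then the inclusion is the only UCP map $C^*(\cS)\to B(H)$ that fixes $\cS$ pointwise.

\begin{proposition}\label{prop:identity}
The identity representation of $\cT_I$ has the unique extension property if and only if $I$ is not flat.
\end{proposition}

\begin{proof}
The column with entries $S_1,\ldots,S_d$ has essential norm $1$ by Theorem \ref{thm:main}(2). If $I$ is not flat, its norm exceeds $1$ by Lemma \ref{lem:flat}, and the boundary theorem applies.

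If $I$ is flat, write $V=\{a+tb:|t|<1\}$ with $a\perp b$, $b\neq0$ and $|a|^2+|b|^2=1$. The vectors $|b|k_{a+tb}$ have the same inner products as the Szeg\H{o} kernels at the points $t$. This identifies $\cF_I$ with $H^2(\mathbb{D})$ and $S_i$ with $a_i+b_iT$, where $T$ is the unilateral shift. The UCP map $X\mapsto T^*XT$ fixes each $S_i$ but does not fix $TT^*$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:hr}
Let $I$ satisfy \eqref{eq:standing}. Then $S$ is hyperrigid if and only if $S$ is essentially normal and $I$ is not flat.
\end{theorem}

\begin{proof}
Since $\cK\subseteq\cT_I$, any representation of $\cT_I$ is a direct sum of copies of the identity representation and a singular representation \cite[Sections 1.3 and 1.4]{Arv76}. By Propositions \ref{prop:singular} and \ref{prop:identity}, it remains only to recall why the unique extension property passes from representations $\rho_j$ to $\rho=\bigoplus\rho_j$ (cf.\ \cite{Arv11}). If a UCP map $\phi$ agrees with $\rho$ on $S$, its compression to the $j$th summand is $\rho_j$. For a unitary $x\in\cT_I$, the contraction $\phi(x)$ thus has unitary diagonal blocks $\rho_j(x)$, so its other blocks vanish. The unitaries span $\cT_I$, and hence $\phi=\rho$.
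\end{proof}

\begin{remark}
In \cite{KS16} it is assumed that $0$ is a non-isolated point of $\cZ(I)$ and that $I$ contains no linear polynomial, and the necessity of the first assumption is left open. The second should be read for the closure of $I$ in $H^2_d$, as the flat ideal $(z_2(z_1-2))\triangleleft\bC[z_1,z_2]$ shows. So read, it excludes flatness by itself, and Theorem \ref{thm:hr} shows that the first assumption can be dropped.

Clou\^atre and Timko \cite[Theorem 1.2]{CT21} prove a parallel result for the algebra $\cA_I$ in place of the tuple $S$. There the exceptional case is described by the Gelfand transform being completely isometric.
\end{remark}

\section{Other spaces}\label{sec:other}

The proof of Theorem \ref{thm:main} uses little about $H^2_d$. It applies to any Hilbert function space on $\Bd$ in which the polynomials are dense, the $M_i$ are bounded, the operators $[M_j^*,M_i]$ and $1-\sum M_iM_i^*$ are compact, and $\|k_\lambda\|\to\infty$ as $|\lambda|\to1$. As before, $\cO_I$ is taken to be $\pi(\cT_I)$.

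For example, let $\sigma>0$ and consider the Besov--Sobolev space with kernel $(1-\langle z,w\rangle)^{-2\sigma}$. In degree $n\geq1$ we have $(n+2\sigma-1)M_i^*=\partial/\partial z_i$, and therefore
\[
\sum_iM_iM_i^*=\frac{n}{n+2\sigma-1},\qquad
[M_j^*,M_i]=\frac{\delta_{ij}-M_iM_j^*}{n+2\sigma}.
\]
So Theorem \ref{thm:main} holds in these spaces for every ideal satisfying \eqref{eq:standing}. This includes \cite[Corollary 5.3(1)--(3)]{KS15}, where $I$ is homogeneous. The method does need an essentially normal ambient tuple, and we make no claim about the abstract row contractions of \cite[Section 5.1]{KS15}.

\begin{thebibliography}{99}

\bibitem{Arv72} W. Arveson, \emph{Subalgebras of C*-algebras II}, Acta Math. \textbf{128} (1972), 271--308.

\bibitem{Arv76} W. Arveson, \emph{An invitation to C*-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem{Arv98} W. Arveson, \emph{Subalgebras of C*-algebras III: multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

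\bibitem{Arv05} W. Arveson, \emph{$p$-summable commutators in dimension $d$}, J. Operator Theory \textbf{54} (2005), 101--117.

\bibitem{Arv11} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. \textbf{184} (2011), 349--385.

\bibitem{Ath90} A. Athavale, \emph{On the intertwining of joint isometries}, J. Operator Theory \textbf{23} (1990), 339--350.

\bibitem{BD26} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, preprint (2026), arXiv:2611.37464.

\bibitem{CT21} R. Clou\^atre and E. J. Timko, \emph{Gelfand transforms and boundary representations of complete Nevanlinna--Pick quotients}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1912.10331.

\bibitem{DFT26a} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, preprint (2026), arXiv:2611.41335.

\bibitem{DFT26b} L. Ding, X. Fang and X. Tang, \emph{Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift}, preprint (2026), arXiv:2612.05981.

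\bibitem{Ham79} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{Har15} M. Hartz, \emph{Nevanlinna--Pick spaces with hyponormal multiplication operators}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2905--2912.

\bibitem{KS15} M. Kennedy and O. M. Shalit, \emph{Essential normality, essential norms and hyperrigidity}, J. Funct. Anal. \textbf{268} (2015), 2990--3016; arXiv:1309.3737.

\bibitem{KS16} M. Kennedy and O. M. Shalit, \emph{Corrigendum to ``Essential normality, essential norms and hyperrigidity''}, J. Funct. Anal. \textbf{270} (2016), 2812--2815; arXiv:1507.05059.

\bibitem{Koj25} K. Kojin, \emph{Isometric Gelfand transforms of complete Nevanlinna--Pick spaces}, preprint (2025), arXiv:2502.06240.

\bibitem{Pau02} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

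\bibitem{Pop06} G. Popescu, \emph{Operator theory on noncommutative varieties}, Indiana Univ. Math. J. \textbf{55} (2006), 389--442.

\bibitem{Put84} M. Putinar, \emph{Spectral inclusion for subnormal $n$-tuples}, Proc. Amer. Math. Soc. \textbf{90} (1984), 405--406.

\bibitem{Rud80} W. Rudin, \emph{Function theory in the unit ball of $\bC^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
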